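\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{ntt}[equation]{}

\newcommand{\A}{\mathrm{A}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
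\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Sn}{\operatorname{Sn}}
\newcommand{\res}{\operatorname{res}}

\title{Conics, Maslov index and Springer theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a projective homogeneous variety under a group of type $\E_7$ over an arbitrary field has a rational point as soon as it has a zero-cycle of degree one, with the possible exception of the variety of parabolic subgroups of type $1$ for groups with a nontrivial Tits algebra. We also obtain this statement for all projective homogeneous varieties under groups of type $\E_6$ with trivial Tits algebras, which contains a theorem of Geldhauser and Petrov. The proof uses morphisms from a conic to a twisted form of $\E_7/P_7$, a quadratic form of Maslov type attached to them, and a Tits construction.
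\end{abstract}

\maketitle

\section{Introduction}

This article brings together the geometry of rational curves and the algebraic theory of quadratic forms in order to find rational points on projective homogeneous varieties of exceptional type.

By a theorem of Springer, a quadric with a point of odd degree has a rational point. Accordingly, one says that the Springer theorem holds for a projective homogeneous variety if the existence of a zero-cycle of degree one on it forces the existence of a rational point. Parimala \cite{Pa} showed that this fails in general.

On the positive side there is the theorem of Bayer-Fluckiger and Lenstra \cite{BFL} on hyperbolic involutions. The varieties of Borel subgroups were treated by Rost for the types $\F_4$ and ${}^1\E_6$, by Garibaldi \cite{G1} for ${}^2\E_6$ and by Gille \cite{Gi} for $\E_7$. Gille and Semenov \cite{GiS} settled the variety of parabolic subgroups of type $7$ for $\E_7$. The starting point of the present article is the theorem of Geldhauser and Petrov \cite[Theorem~3.4]{GeP}, who settled the variety of parabolic subgroups of type $1,2,6$ for $\E_6$. Motivic methods give further isotropy criteria, but usually only up to extensions of odd degree; see \cite{GPS} and the recent article \cite{GHZ}.

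We prove the Springer theorem over an arbitrary field in the following cases (Theorems~\ref{thm:E7} and~\ref{thm:E6}):
\begin{enumerate}
\item for all groups of type $\E_7$ and all their projective homogeneous varieties other than the variety of parabolic subgroups of type $1$;
\item for all groups of type $\E_6$ (inner or outer) or $\E_7$ with trivial Tits algebras and all their projective homogeneous varieties.
\end{enumerate}
The main result is (1). For $\E_7$ the problem has seven cases, one for each isotropic Tits index. Two of them are the theorems of \cite{Gi} and \cite{GiS}, and we add four more. We solve the seventh case only when the Tits algebra is trivial; for Tits algebras of index $2$ or $4$ it is left open. Statement (2) contains the theorem of Geldhauser and Petrov, because a zero-cycle of degree one on their variety makes the Tits algebras trivial.

Like \cite{GeP}, we reduce the problem to groups given by a Tits construction, but the reduction is different. We consider morphisms from a conic to a twisted form of $\E_7/P_7$ and attach to each of them a quadratic form. The Witt class of this form can be controlled by transfers, and its isotropic vectors serve to lower the degree of the morphism. In degree $3$ the Tits construction appears.

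Lowering degrees on a conic is an idea known from the proofs of the excellence of its function field, see \cite{Ro1} and \cite{PSS}. Our quadratic form is a variant of the B\'ezout form and of the Maslov index, see \cite{BL} and \cite{Th}.

\section{Preliminaries on algebraic groups and quadratic forms}

Our general references are \cite{KMRT} and \cite{Lam}. We write $\bar F$ for an algebraic closure of the base field $F$.

\begin{ntt}[Twisted flag varieties]\label{n:levi}
Let $G$ be a semisimple group over $F$ with Lie algebra $\g$. We denote by $X_\Psi$ the variety of parabolic subgroups of type $\Psi$. The numbering is that of Bourbaki, and the varieties $X_i$ correspond to maximal parabolic subgroups. The set $X_\Psi(F)$ is nonempty if and only if $\Psi$ is circled in the Tits index. In this case it is Zariski dense, and $G(F)$ acts transitively on it.

We say that the Springer theorem holds for $G$ if it holds for all $X_\Psi$. By the classical theorem this is so for the groups $\Spin(q)$, for the groups $\mathrm{SU}(h)$ of hermitian forms over a quadratic extension, and for the groups $\SL_1(Q)$ of quaternion algebras.

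Suppose that $G$ has a parabolic subgroup of type $\Psi$, and let $M$ be the simply connected cover of the derived group of its Levi subgroup. We call $M$ the \emph{Levi factor of type $\Psi$}. Over any extension of $F$ the circled vertices of $G$ are those of $\Psi$ together with the circled vertices of $M$. So the Springer theorem for $M$ implies the Springer theorem for $G$. If the Tits algebras of $G$ are trivial, then so are those of $M$.
\end{ntt}

\begin{ntt}[Reduction to characteristic zero]\label{n:char}
Let $F$ have positive characteristic, and let $R$ be a complete discrete valuation ring of characteristic zero with residue field $F$. The group $G$ and the variety $X_\Psi$ lift to $R$, and trivial Tits algebras remain trivial by Hensel's lemma. Every finite extension $L/F$ is the residue extension of an extension of the same degree of the fraction field of $R$, and $L$-points of $X_\Psi$ lift by smoothness. Thus a zero-cycle of degree one lifts to the generic fibre. A rational point of the generic fibre specializes by properness.

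It is therefore enough to prove our theorems in characteristic zero. \emph{In all proofs and auxiliary statements we assume that $\operatorname{char}F=0$.}
\end{ntt}

\begin{ntt}[Tits indices of type $\E_7$]\label{n:E7}
Let $G$ be of type $\E_7$. We denote by $A$ the Tits algebra of its $56$-dimensional representation; its exponent divides $2$. If $A$ is split, then $G$ has a Rost invariant $r(G)\in\HH^3(F,\qq/\zz(2))$, see \cite[Lemma~2.1]{GaP}. The isotropic Tits indices are the following \cite{Ti1}.

\begin{center}
\begin{tabular}{l|l}
Circled vertices & Anisotropic kernel\\ \hline
$7$ & $\E_6$\\
$1$ & $\D_6$\\
$6$ & $\D_5\times\A_1$\\
$1,6$ & $\D_4\times\A_1$\\
$1,6,7$ & $\D_4$\\
$1,3,4,6$ & $\A_1\times\A_1\times\A_1$\\
all & trivial
\end{tabular}
\end{center}

We recall the description of the Levi factors (see \cite{Ti1}, \cite[\S5]{Ti2}, \cite{G2}).

(a) If $X_7(F)\neq\emptyset$, then $A$ is split, and the Levi factor is of inner type $\E_6$ with trivial Tits algebras. Any such group is the isometry group of the norm of an Albert algebra $J$. It is isotropic if and only if its vertices $1$ and $6$ are circled, if and only if $J$ is reduced, if and only if $g_3(J)=0$ in $\HH^3(F,\zz/3\zz)$. The last condition is not affected by extensions of degree prime to $3$. By \ref{n:levi} the Springer theorem holds for these groups.

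(b) If $X_6(F)\ne\emptyset$, then the Levi factor is $\Spin(q)\times\SL_1(Q)$, where $Q$ is a quaternion algebra Brauer equivalent to $A$, and $q$ is a $10$-dimensional form with trivial discriminant and Clifford invariant $[Q]$. If $A$ is split, then by a theorem of Pfister $q$ is similar to $\langle1,-1\rangle\perp\pi$ for a unique $3$-fold Pfister form $\pi$, and the vertices $1,6,7$ are circled.

(c) If $X_1(F)\neq\emptyset$, then the Levi factor is $\Spin(B,\sigma)$, where $B$ has degree $12$ and is Brauer equivalent to $A$. If $A$ is split, it is $\Spin(q)$ for a $12$-dimensional form $q\in I^3F$, and $r(G)$ is the Arason invariant $e_3(q)$.

In (b) and (c) the similarity class of $q$ depends only on $G$.
\end{ntt}

\begin{ntt}[Three known results]\label{n:known}
We will use the following theorems.

(a) The Springer theorem holds for the variety $X_7$ of every group of type $\E_7$ \cite{GiS}.

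(b) If $G$ is of type $\E_7$, the algebra $A$ is split and $r(G)$ is a symbol in $\HH^3(F,\zz/2\zz)$, then $X_7(F)\ne\emptyset$ \cite[Theorem~10.10]{GPS}.

(c) An anisotropic orthogonal involution on an algebra of index $2$ stays anisotropic over extensions of odd degree \cite{PSS}.
\end{ntt}

\begin{ntt}[The variety $X_7$]\label{n:X7}
Let $G$ be the split adjoint group of type $\E_7$ and $\JJ$ the split Albert algebra. The $56$-dimensional symplectic representation of the simply connected cover is $V=F\oplus\JJ\oplus\JJ\oplus F$. The variety $X_7\subset\pp(V)$ is the closure of $\JJ$, embedded by $x\mapsto(1,x,x^\#,N(x))$. Its points $(a,x,y,b)$ satisfy
\[
ay=x^\#,\qquad a^2b=N(x),\qquad bx=y^\#,\qquad ab^2=N(y).
\]
The points $0\in\JJ$ and $\infty=(0,0,0,1)$ are opposite, and their common stabilizer is the structure group of $\JJ$. The anticanonical bundle of $X_7$ is $\cO(18)$.

For $p\in X_7$ the affine tangent space $W_p\subset V$ is Lagrangian. The variety $X_6$ parametrizes the lines on $X_7$. Let $P\subset V$ be the plane corresponding to such a line. The space $N_P=W_p\cap W_{p'}$ is the same for any two distinct points $p,p'$ of the line, and
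\[
N_P^\perp/N_P=P\otimes U_P,\qquad W_p/N_P=p\otimes U_P .
\]
Here $U_P$ is the vector representation of the factor $\D_5$ of the stabilizer of $P$. The symplectic form on $P\otimes U_P$ is the product of the determinant on $P$ and a nondegenerate invariant quadratic form on $U_P$. All this can be read off from the grading $56=2+16+20+16+2$ defined by the vertex $6$.
\end{ntt}

\begin{ntt}[Tits construction]\label{n:tits}
The group $\PGL_2$ acts on $X_7$ by fractional linear transformations of $\JJ$ with scalar coefficients, and it commutes with $\F_4=\Aut(\JJ)$. Under $\SL_2\times\F_4$ we have $V=\mathrm{Sym}^3(F^2)\oplus(F^2\otimes\JJ_0)$, where the subscript $0$ denotes elements of trace zero.

Twisting along $\PGL_2\times\F_4\subset G$ by a quaternion algebra $Q$ and an Albert algebra $J$ gives the Tits construction $G(Q,J)$. Its Lie algebra is $(Q_0\otimes J)\oplus\operatorname{Der}J$. The map $t\mapsto t\cdot1$ twists to a morphism of degree $3$ from the conic of $Q$ to the variety $X_7$ of $G(Q,J)$. We call it the \emph{standard curve}. If $Q$ is split, the Levi factor of type $7$ is the isometry group of the norm of $J$.

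By a \emph{root element} of $\g$ we mean an element conjugate over $\bar F$ to a root vector. Root elements form the cone over $X_1\subset\pp(\g)$ in type $\E_7$, and over $X_2\subset\pp(\g)$ in type $\E_6$. A \emph{root subalgebra} is a subalgebra conjugate over $\bar F$ to the $\fsl_2$ attached to a root. If $\iota\in J$ is a primitive idempotent, then $Q_0\otimes\iota\simeq\fsl_1(Q)$ is a root subalgebra.
\end{ntt}

\begin{ntt}[Transfers]\label{n:tr}
For a finite extension $L/F$ and a nonzero linear map $s\colon L\to F$ let $s_*\colon W(L)\to W(F)$ be the Scharlau transfer. If $[L:F]$ is odd and $\mu\in L^\times$, one can choose $s$ such that $s_*\langle1\rangle=\langle1\rangle$ and $s_*\langle\mu\rangle$ is the class of a one-dimensional form. To see this, apply \cite[Chapter~VII, \S2]{Lam} to $L/F(\mu)$ and $F(\mu)/F$.
\end{ntt}

The next lemma is in the spirit of Rost's descent of Pfister forms \cite{Ro2}.

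\begin{lem}\label{lem:desc}
Let $L/F$ be an extension of odd degree $n$, and let $q$ be a quadratic form over $L$. Assume that any two $F$-embeddings of $L$ into a field take $q$ to similar forms. Then $q$ is similar to $\psi_L$ for some form $\psi$ over $F$.
\end{lem}

\begin{proof}
Subscripts will denote the images in tensor powers of $L$ over $F$. By assumption $q_1\simeq\lambda q_2$ for some $\lambda\in(L\otimes L)^\times$. Let $\mu\in L^\times$ be the norm of $\lambda$ over the first factor. Over $L^{\otimes3}$ the element $\lambda_{12}\lambda_{23}\lambda_{13}^{-1}$ is a similarity factor of $q_1$. By Scharlau's norm principle so is its norm $\lambda^n\mu_2\mu_1^{-1}$ over the first two factors. Hence $\mu_1q_1\simeq\mu_2q_2$.

Replacing $q$ by $\mu q$ we may assume that $q_1\simeq q_2$. Choose $s$ with $s_*\langle1\rangle=\langle1\rangle$. In $W(L)$ we have
\[
(s_*q)_L=(s\otimes1)_*q_1=(s\otimes1)_*q_2=q.
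\]
By Springer's theorem the class $s_*q$ contains a form of dimension $\dim q$.
\end{proof}

\section{Curves on varieties of type $\E_7$}

In this section $Q$ is a quaternion division algebra, $C$ is its conic, and $G$ is an adjoint group of type $\E_7$ such that
\[
X_{6,7}(F(C))\neq\emptyset .
\]
A \emph{curve} on a projective variety $X$ is an $F$-morphism $C\to X$ or, equivalently, a point of $X(F(C))$. In particular, $X_{6,7}$ has a point over every splitting field of $Q$. The \emph{degree} of a curve on $X_i$ is computed over $\bar F$ with respect to the line bundle of the fundamental weight $\omega_i$.

\begin{lem}\label{lem:low}
Assume that $G$ is anisotropic.
\begin{enumerate}
\item A curve $f$ on $X_7$ of degree at most $3$ has degree $3$. There is an isomorphism $G\simeq G(Q,J)$, with $J$ reduced, which takes $f$ to the standard curve.
\item A curve $f$ on $X_1$ of degree at most $2$ has degree $2$ and spans a root subalgebra isomorphic to $\fsl_1(Q)$.
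\end{enumerate}
\end{lem}

\begin{proof}
Take a point of degree $2$ on $C$. Over $\bar F$ choose a coordinate $t$ in which this point is $\{0,\infty\}$. The intersection of the parabolic subgroups $f(0)$ and $f(\infty)$ is defined over $F$. Its unipotent radical is trivial, since $G$ is anisotropic. Hence $f(0)$ and $f(\infty)$ are opposite.

(1) Over $\bar F$ we may assume that $f(0)=0$ and $f(\infty)=\infty$. Write $f=(a,x,y,b)$ with coprime polynomial entries. Then $a(0)\ne0$, $x(0)=0$ and $\deg y<\deg b=\deg f\le3$. The first two equations of \ref{n:X7} show that $t^2$ divides $y$ and $t^3$ divides $b$. So $\deg f=3$, and $y/t^2$ and $b/t^3$ are constant. By the other two equations $a$ and $x/t$ are constant. Thus $f(t)=tx_0$ with $x_0$ invertible, and using the structure group we may take $x_0=1$.

The triple $(G,C,f)$ is therefore a twisted form of the split group with its standard curve. The automorphism group of the latter triple is $\PGL_2\times\F_4$, because the stabilizer of $0,1,\infty$ is $\F_4$. This gives $G\simeq G(Q,J)$. By \ref{n:E7}(a) the algebra $J$ is reduced over a quadratic splitting field of $Q$, and hence over $F$.

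(2) The line through two opposite points is not contained in $X_1$. So the degree is $2$, and $f(t)=z+ty+t^2z'$ with opposite root elements $z,z'$ and $y\neq0$. The vector $y$ is tangent to the cone over $X_1$ at both $z$ and $z'$, so it lies in $[\g,z]\cap[\g,z']=\bar F[z,z']$. Hence the curve spans a root subalgebra. This subalgebra is defined over $F$, and its conic of nilpotent elements is $C$.
\end{proof}

\begin{prop}\label{prop:min}
Assume that $G$ is anisotropic. Then $A$ is Brauer equivalent to $Q$, and $\g$ has a root subalgebra isomorphic to $\fsl_1(Q)$. If $G$ splits over $F(C)$, then there is a curve of degree $3$ on $X_7$.
\end{prop}

\begin{proof}
Let $f$ be a curve on $X_7$ of minimal degree $d$. Let $g$ be a lift of $f$ to $X_{6,7}$, and let $d_6$ be the degree of its projection to $X_6$. We first show that
\begin{equation}\label{eq:refl}
d\le 1+d_6/2 .
\end{equation}
The pull-back of $X_{6,7}\to X_6$ to $C$ is a ruled surface with a section. A section whose image in $X_7$ has degree $d'$ has self-intersection $2d'-d_6$. If there is a negative section over $\bar F$, it is unique and so is defined over $F$. Otherwise the surface is $C\times C'$ for a conic $C'$ with an $F(C)$-point. Then $C'$ is $\pp^1$ or $C$, and there is a section of self-intersection $0$ or $2$. Since $d\le d'$, we obtain \eqref{eq:refl}.

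Now we look for a lift with small $d_6$. The curve $f$ is a parabolic subgroup scheme of $G\times C$. Let $\cH$ be its adjoint semisimple quotient, a group scheme of type $\E_6$ over $C$. Lifts of $f$ are the same as parabolic subgroup schemes of type $6$ in $\cH$. They exist, since all points of $X_7(F(C))$ are conjugate.

By Grothendieck's theorem \cite{Gr}, over $\bar F$ the scheme $\cH$ is obtained from $\cO(1)$ by means of a dominant coweight $\mu$. Its Lie algebra is the sum of a trivial bundle and of the bundles $\cO(\langle\mu,\alpha\rangle)$ for all roots $\alpha$. The subbundle generated by global sections is defined over $F$ and is the Lie algebra of a parabolic subgroup scheme $\cR\subset\cH$. The Lie algebra of the adjoint semisimple quotient of $\cR$ is a trivial bundle over $\bar F$, hence over $F$. So this quotient is $M\times C$ for a group $M$ over $F$ with Dynkin diagram $I=\{i:\langle\mu,\alpha_i\rangle=0\}$. Over $F(C)$ the group $M$ is isogenous to a Levi factor of $G$, and $A$ is split. Therefore $M$ is of inner type, and its Tits algebras have Brauer classes $0$ or $[Q]$.

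The parabolic subgroups of type $6$ in $\cH$ which share a Borel subgroup with $\cR$ form a scheme $Z\times C$. Here $Z$ is the variety of parabolic subgroups of type $6$ in $M$, or a point if $6\notin I$. The generic fibre of $\cR$ contains a minimal parabolic subgroup, so $Z(F(C))\neq\emptyset$. The sixth fundamental weight of $\E_6$ is
\[
\varpi=\omega_6-\tfrac43\omega_7=\tfrac13(2\alpha_1+3\alpha_2+4\alpha_3+6\alpha_4+5\alpha_5+4\alpha_6).
\]
Hence a curve of degree $e$ on $Z$ gives a lift $g$ with
\[
\delta:=d_6-\tfrac43d=e-\langle\mu,\varpi\rangle .
\]
If $Z(F)\neq\emptyset$, we take $e=0$ and get $\delta\le0$. Otherwise consider the connected component of $I$ containing $6$.

It is not of type $\E_6$. Indeed, the Tits algebras of $M$ would then be trivial, and $Z$ has a point over a quadratic extension; this contradicts \ref{n:E7}(a).

If it is of type $\A$, then $Z$ is a Severi--Brauer variety with class $[Q]$, and we can take $e=1$. One of the vertices $2,3,4,5$ is not in $I$, so $\langle\mu,\varpi\rangle\ge1$ and again $\delta\le0$.

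The remaining case is $I=\{2,\dots,6\}$, of type $\D_5$. Put $k=\langle\mu,\alpha_1\rangle\geq1$. The Tits class of the vector representation of $M$ is twice that of a half-spin representation $\Sigma$, so it vanishes. Thus $Z$ is the quadric of an anisotropic $10$-dimensional form $\varphi$ with trivial discriminant. Such a form cannot become hyperbolic over a quadratic extension, so $G$ does not split over $F(C)$ in this case. For $j=0$ or $j=1$ the bundle $\Sigma\otimes\cO(j)$ descends to $C$. There is a nonzero equivariant quadratic map from $\Sigma$ to the isotropic cone of $\varphi$. Applying it to a general global section we obtain a curve on $Z$ with $e\le2$. So $\delta\le2-2k/3$, and \eqref{eq:refl} gives $d\le6-k$. The scheme $\cR$ has type $1$ and defines a curve on $X_1$. The first fundamental weight of $\E_6$ is $\omega_1-\frac23\omega_7$, and its value on $\mu$ is $4k/3$. So this curve has degree $(2d-4k)/3\le4-2k$. By Lemma~\ref{lem:low}(2) we have $k=1$ and $d=5$, and the required root subalgebra exists.

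In all other cases $\delta\le0$, and \eqref{eq:refl} gives $d\le3$. Then $d=3$, and the root subalgebra exists by Lemma~\ref{lem:low}(1) and \ref{n:tits}.

Finally, the obstructions to the descent of $\cO(1)$ on $X_7$ and on $C$ are $[A]$ and $[Q]$. Hence $[A]=d[Q]=[Q]$.
\end{proof}

For the rest of the section we assume that $[A]=[Q]$. Then the pair $(G,C)$ comes from a torsor under $(\E_7^{sc}\times\SL_2)/\mu_2$, which we fix. Twisting $V\otimes\cO(-1)$ by this torsor, we obtain a vector bundle $\cE$ on $C$ without cohomology. It has a symplectic form with values in the canonical bundle $\Omega$.

Let $\cW\subset\cE$ be a Lagrangian subbundle. The connecting map $\HH^0(\cE/\cW)\to\HH^1(\cW)$ is an isomorphism, and these two spaces are dual by Serre duality. We get a nondegenerate bilinear form $\Phi(\cW)$ on $\HH^0(\cE/\cW)$.

To write it explicitly, lift $x\in\HH^0(\cE/\cW)$ to a rational section $z$ of $\cE$. For each closed point $c$ write $z=y_c+w_c$, where $y_c$ is regular at $c$ and $w_c$ is a rational section of $\cW$. Then
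\[
\Phi(\cW)(x,x')=\sum_c\res_c\langle w_c,y'_c\rangle ,
\]
where the residues include the traces to $F$. The residue theorem for $\langle z,z'\rangle$ shows that this form is symmetric. We regard it as a quadratic form.

\begin{lem}\label{lem:diff}
Let $\cW$ and $\cW'$ be Lagrangian subbundles, and let $\cT$ be the torsion subsheaf of $\cE/(\cW+\cW')$. Represent the germs of a section of $\cT$ as $w_c-w'_c$, with rational sections $w_c$ of $\cW$ and $w'_c$ of $\cW'$. Then $\Phi(\cW)-\Phi(\cW')$ is the Witt class of the form $\sum_c\res_c\langle w_c,w'_c\rangle$ on $\HH^0(\cT)$.
\end{lem}

\begin{proof}
Put $\cN=\cW\cap\cW'$, so that $\cT=\cN^\perp/(\cW+\cW')$. Quotients of $\cE$ have no $\HH^1$. Hence the sequence
\[
0\to\cE/\cN\to\cE/\cW\oplus\cE/\cW'\to\cE/(\cW+\cW')\to0
\]
is exact on global sections. Let $B_0\subset B$ be the spaces of sections of its first two terms, and let $B_1\subset B$ be the preimage of $\HH^0(\cT)$. Then $B_1/B_0=\HH^0(\cT)$, and
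\[
\dim B/B_1=\chi(\cE/\cN^\perp)=\chi(\cN^*\otimes\Omega)=-\chi(\cN)=\dim B_0 .
\]
The two components of an element of $B_1$ have a common rational lift $z=y_c+w_c=y'_c+w'_c$. Its image in $\cT$ is $y'_c-y_c=w_c-w'_c$, and
\[
\langle w_c,y_c\rangle-\langle w'_c,y'_c\rangle=\langle y'_c-y_c,y_c\rangle+\langle w_c,w'_c\rangle .
\]
The first term on the right is regular at $c$. So on $B_1$ the form $\Phi(\cW)\perp-\Phi(\cW')$ is the pull-back of the stated form on $\HH^0(\cT)$. The latter does not depend on the representatives, since $\cW$ and $\cW'$ are Lagrangian. By the dimension count $B_1=B_0^\perp$, and the lemma follows.
\end{proof}

A curve $f$ of degree $d$ on $X_7$ defines a line subbundle $\cL_f\subset\cE$ of degree $-d-1$. The tangent spaces along $f$ define a Lagrangian subbundle $\cW_f$, and we put $\Phi(f)=\Phi(\cW_f)$. The bundle of affine tangent spaces has degree $18d-28d$ on $f$. Therefore
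\[
\dim\Phi(f)=10d .
\]
The construction makes sense over every extension of $F$ and commutes with extension of scalars.

For a splitting field $E$ of $Q$ let $\pi_E$ be the Pfister form attached to $G_E$ in \ref{n:E7}(b). Let $\fa\subset W(F)$ be the subgroup generated by all transfers $s_*(\pi_E)$ from finite splitting fields $E$ of $Q$. Every such $E$ contains the residue field $F(c)$ of a closed point of $C$. By the projection formula it is therefore enough to use the fields $F(c)$.

\begin{lem}\label{lem:coset}
The Witt classes $\Phi(f)$ of all curves on $X_7$ lie in one coset of $\fa$.
\end{lem}

\begin{proof}
The group $G(F(C))$ is generated by the stabilizers of a point and of a line through it. So any two points of $X_7(F(C))$ are joined by a chain of lines, and it suffices to compare distinct curves $f,f'$ which are collinear over $F(C)$.

Then $\cL_f$ and $\cL_{f'}$ lie in a subbundle $\cP\subset\cE$ of rank $2$, which is a family of lines on $X_7$. By \ref{n:X7} we have $\cN^\perp/\cN=\cP\otimes\cU$ for $\cN=\cW_f\cap\cW_{f'}$. The bundle $\cU$ has rank $10$ and carries a nondegenerate quadratic form $n$ with values in $\Omega\otimes(\det\cP)^{-1}$. Its fibre at a point $c$ is similar to $\langle1,-1\rangle\perp\pi_{F(c)}$. Moreover, $\cT=(\cP/(\cL_f+\cL_{f'}))\otimes\cU$.

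Let $f(c)=f'(c)$. Choose a basis $p,p'$ of $\cP$ near $c$ such that $p$ generates $\cL_f$ and $p+ap'$ generates $\cL_{f'}$. Since $p'=a^{-1}(p+ap')-a^{-1}p$, the contribution of $c$ in Lemma~\ref{lem:diff} is the form
\begin{equation}\label{eq:local}
u\mapsto\res_c\bigl(a^{-1}n(u)\,p\wedge p'\bigr)\quad\text{on }\cU_c/a\,\cU_c .
\end{equation}
Let $\mathfrak m$ be the maximal ideal at $c$. If $a$ has order $2m$, then the image of $\mathfrak m^m\cU_c$ is a Lagrangian. If $a$ has order $2m+1$, then the form is Witt equivalent to the induced form on $\mathfrak m^m\cU_c/\mathfrak m^{m+1}\cU_c$, whose class is a transfer of $\pi_{F(c)}$.
\end{proof}

We denote this coset by $\Phi(G)$. The next statement is the heart of the article.

\begin{prop}\label{prop:main}
If $\Phi(G)$ contains the class of a $10$-dimensional form $\psi$, then $G$ is isotropic.
\end{prop}

\begin{proof}
Assume that $G$ is anisotropic. In Steps 1--3 we find a curve $f$ on $X_7$ of degree at most $3$ with $\Phi(f)=\psi$ in $W(F)$. If $G$ splits over $F(C)$, then $\fa=0$, and Proposition~\ref{prop:min} provides such a curve. So in these steps we assume that $\pi_{F(C)}$ is anisotropic.

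\emph{Step 1. Curves on a quadric.}
Choose a root subalgebra $\fsl_1(Q)$ by Proposition~\ref{prop:min}. Its centralizer has type $\D_6$, and over $\bar F$ we have $V=(V_2\otimes V_{12})\oplus V_{32}$, with $V_{32}$ a half-spin representation. The Tits class of $V_{12}$ is $[A]+[Q]=0$. So the centralizer is given by a $12$-dimensional quadratic form $q$ over $F$, and $X_7$ contains $C\times Y$, where $Y$ is the quadric of $q$. Over $F(C)$ the group $\Spin(q)$ is the Levi factor of type $1$. Hence $q_{F(C)}$ has Witt index $2$.

A curve $v$ on $Y$ has even degree $e$ and gives a curve $f_v=(\mathrm{id},v)$ of degree $e+1$ on $X_7$. The decomposition of $V$ induces decompositions $\cE=\cE_1\perp\cE_2$ and $\cW_{f_v}=\cW_1\oplus\cW_2$. At a geometric point $s$ of $C$, viewed as a line in $V_2$, the fibre of $\cW_1$ is $V_2\otimes v+s\otimes v^\perp$. The fibre of $\cW_2$ is the kernel of Clifford multiplication by $v$ on $V_{32}$. It follows that $\dim\Phi(\cW_1)=2e+10$, and so $\dim\Phi(\cW_2)=8e$.

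The Lagrangian subbundle of $\cE_1$ with fibres $s\otimes V_{12}$ meets $\cW_1$ in dimension $11$ at every point. Its form $\varphi_0$ has dimension $12$. Lemma~\ref{lem:diff}, applied to $\cE_1$, gives
\begin{equation}\label{eq:split}
\Phi(f_v)=\varphi_0+\Phi(\cW_2)\quad\text{in }W(F).
\end{equation}

An isotropic line in the $10$-dimensional space $v^\perp/v$ over $F(C)$ defines a line on $Y$ through $v$. So it defines a subbundle $\cP\supset\cL:=\cL_{f_v}$ as in the proof of Lemma~\ref{lem:coset}, and every line subbundle of $\cP$ is of the form $\cL_{f_{v'}}$. Accordingly $\cU=\cU_1\perp\cU_2$, with summands of ranks $2$ and $8$. The summand $\cU_1$ is isotropic, since the tensor product of $V_2$ with an isotropic plane in $V_{12}$ is totally isotropic. Hence the fibre of $\cU_2$ at any point $c$, closed or generic, is similar to $\pi_{F(c)}$.

\emph{Step 2. There is $v$ with $\Phi(f_v)=\psi$.}
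Start with any $v$. The isotropic lines of $v^\perp/v$ have unbounded height, so we can choose $\cP$ such that $\cL\otimes(\cP/\cL)^{-1}$ has nonnegative degree. Then this bundle has no $\HH^1$. Therefore $\cP\to\cP/\cL$ has a rational splitting with a prescribed simple pole at a given closed point $c$ and no other poles. Its image defines a curve $v'$ which meets $v$ only at $c$, and the principal part of $a^{-1}$ in \eqref{eq:local} is the prescribed one. So $\Phi(f_v)-\Phi(f_{v'})$ can be made equal to any transfer of $\pi_{F(c)}$. Repeating this, we reach every element of $\Phi(G)$.

\emph{Step 3. Lowering the degree.}
Among the curves $v$ with $\Phi(f_v)=\psi$ choose one of minimal degree $e$, and suppose that $e\ge4$. Then $8e>22$, so $\Phi(\cW_2)$ is isotropic by \eqref{eq:split}.

We claim that it has an isotropic vector $x\in\HH^0(\cE_2/\cW_2)$ which vanishes nowhere. Over $\bar F$ write $\cE_2/\cW_2=\bigoplus\cO(k_i)$. Clifford multiplication by $v$ embeds this bundle into $\cO(e-1)^{32}$, so $k_i\le e-1$. The space of sections has dimension $8e$, and hence at least eight of the $k_i$ are nonnegative. The sections with a zero therefore form a subset of codimension at least $7$. Rational points are dense in the isotropic cone, which is a hypersurface, and the claim follows.

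The generic fibre of $\cE_2/\cW_2$ is a half-spin module of $v^\perp/v$. In dimension $10$ the annihilator of a nonzero half-spinor is a totally isotropic subspace of dimension $1$ or $5$, see \cite{Ig}. Choose a line in the annihilator of $x$, and let $\cP$ be the corresponding subbundle. The half-spinors annihilated by this line form the subbundle
\[
(\cN^\perp\cap\cE_2)/\cW_2=(\cP/\cL)\otimes\cU_2 .
\]
So $x$ is a section of this subbundle, and $n(x)$ is a homomorphism $\cL\otimes(\cP/\cL)^{-1}\to\Omega$. It is nonzero, because $\pi_{F(C)}$ is anisotropic. Let $\Delta$ be its divisor.

Since $x$ lies in $\cN^\perp/\cW_{f_v}$, the value of $\Phi(f_v)$ at $x$ can be computed in $\cN^\perp/\cN=\cP\otimes\cU$. Up to sign it is thus the image under $n(x)$ in $\HH^1(\Omega)=F$ of the class of the extension
\[
0\to\cL\to\cP\to\cP/\cL\to0 .
\]
This value is zero. Hence the extension splits over the subsheaf $(\cP/\cL)(-\Delta)\simeq\cL\otimes\Omega^{-1}$. Saturating the image of the splitting, we get a line subbundle of $\cP$ of degree at least $\deg\cL+2$. It defines a curve $v'$ of degree at most $e-2$ which meets $v$ only at points of $\Delta$.

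At a point $c$ of $\Delta$ the vector $x(c)$ is nonzero and isotropic for $n$. So $\pi_{F(c)}$ is hyperbolic, and the Witt class of \eqref{eq:local} vanishes. Thus $\Phi(f_{v'})=\Phi(f_v)=\psi$, which contradicts the choice of $v$. We conclude that $e\le2$, and $f=f_v$ is the required curve.

\emph{Step 4. The Tits construction.}
By Lemma~\ref{lem:low} we have $G=G(Q,J)$ with $J$ reduced, and $f$ is the standard curve. The form $\Phi(f)$ has dimension $30$ and Witt index at least $10$.

The group $\Aut(J)$ fixes $f$ and acts on $\Phi(f)$ by isometries. In the decomposition of $V$ given in \ref{n:tits}, the tangent space at $f(s)$ meets $F^2\otimes\JJ_0$ in $s\otimes\JJ_0$. So the space of $\Phi(f)$ is the orthogonal sum of a trivial $\Aut(J)$-module and of $J_0$. On $J_0$ the form is a multiple of the trace form.

The off-diagonal Peirce spaces of $J$ give a $24$-dimensional subform of the trace form, which is a Pfister neighbor of the $5$-fold Pfister form $f_5(J)$. It has codimension $6$ in $\Phi(f)$ and is therefore isotropic. So $f_5(J)$ is hyperbolic. Then $J$ has nonzero nilpotent elements, and $\Aut(J)\subset G$ is isotropic. This is a contradiction.
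\end{proof}

\section{Springer theorem for groups of type $\E_7$}

\begin{thm}\label{thm:E7}
Let $G$ be a group of type $\E_7$ over an arbitrary field $F$, and let $X$ be a twisted flag variety of $G$. If $X=X_1$, assume that the Tits algebra of $G$ is trivial. If $X$ has a zero-cycle of degree one, then $X$ has a rational point.
\end{thm}

\begin{proof}
We may assume that $G$ is adjoint and, by \ref{n:char}, that $\operatorname{char}F=0$.

\emph{The variety $X_6$.}
Let $L/F$ be an extension of odd degree with $X_6(L)\neq\emptyset$. By \ref{n:E7}(b) the index of $A_L$ is at most $2$. So $A$ is Brauer equivalent to a quaternion algebra $Q$. Over a splitting field $E$ of $Q$ the variety $X_{6,7}$ has a zero-cycle of degree one, again by \ref{n:E7}(b). By \ref{n:known}(a) and \ref{n:E7}(a) we get $X_{6,7}(E)\ne\emptyset$. If $Q$ is split, we are done. Otherwise the previous section applies, both over $F$ and over $L$.

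An $L$-point of $X_6$ is a twisted line on $X_7$ with Brauer class $[Q_L]$. So it gives a curve $\ell\colon C_L\to X_7$ of degree $1$. The space of $\Phi(\ell)$ is the vector representation $U_P$ of the factor $\Spin(q)$ in \ref{n:E7}(b). This factor fixes $\ell$, and hence $\Phi(\ell)$ is similar to $q$. The similarity class of $q$ over any extension of $L$ is determined by the group. By Lemma~\ref{lem:desc} we get $\Phi(\ell)\simeq\mu\psi_L$ with $\mu\in L^\times$ and a $10$-dimensional form $\psi$ over $F$.

Let $f$ be any curve on $X_7$ over $F$. By Lemma~\ref{lem:coset} over $L$, the class $\Phi(f)_L-\mu\psi_L$ is a sum of transfers of forms $\pi_E$. Applying the transfer $s_*$ from \ref{n:tr}, we obtain $\Phi(f)-\lambda\psi\in\fa$ for some $\lambda\in F^\times$. By Proposition~\ref{prop:main} the group $G$ is isotropic.

The vertex $7$ is not circled, since $A$ is not split. If the vertex $6$ were not circled either, the anisotropic kernel would be the group $\Spin(B,\sigma)$ of \ref{n:E7}(c). Here $B$ has index $2$, and $\sigma_L$ is isotropic. This contradicts \ref{n:known}(c). So $X_6(F)\neq\emptyset$.

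\emph{The other varieties different from $X_1$.}
The case $X=X_7$ is \ref{n:known}(a). If a nonempty set $\Psi$ is neither $\{1\}$ nor $\{7\}$, then every Tits index containing $\Psi$ contains $6$. So $X_6$ has a zero-cycle of degree one, and therefore a rational point. It remains to apply \ref{n:levi} to the Levi factor $\Spin(q)\times\SL_1(Q)$.

\emph{The variety $X_1$.}
Now $A$ is split. By \ref{n:levi} and \ref{n:E7} it suffices to show that $G$ is isotropic. By \ref{n:E7}(c) and restriction-corestriction we have $2r(G)=0$, so $r(G)\in\HH^3(F,\zz/2\zz)$.

Let $L/F$ be an extension of odd degree with $X_1(L)\neq\emptyset$, and let $q$ be the form of \ref{n:E7}(c) over $L$. By Lemma~\ref{lem:desc} it is similar to $\psi_L$ for a $12$-dimensional form $\psi$ over $F$. Restriction to $L$ is injective on cohomology modulo $2$. Hence $\psi\in I^3F$ and $e_3(\psi)=r(G)$. By Pfister's theorem on $12$-dimensional forms in $I^3F$,
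\[
r(G)=(a)\cup([Q]+[Q'])
\]
for some $a\in F^\times$ and quaternion algebras $Q$ and $Q'$.

Over a splitting field $E$ of $Q$ this is a symbol, so $X_7(E)\ne\emptyset$ by \ref{n:known}(b). The Levi factor of type $7$ becomes isotropic over an extension of $E$ of degree prime to $3$, since $X_1$ has a zero-cycle of degree one. By \ref{n:E7}(a) we get $X_{6,7}(E)\neq\emptyset$. If $Q$ is split, we take $E=F$. Otherwise $[A]\ne[Q]$, and $G$ is isotropic by Proposition~\ref{prop:min}.
\end{proof}

In the excluded case the theorem still shows that $X_1$ has a point over every splitting field of $A$.

\section{Springer theorem for groups of type $\E_6$}

We pass from $\E_7$ to ${}^2\E_6$ by a general position argument, as in \cite[Proposition~3.1]{GeP}. Let $\g$ be a simple Lie algebra of type $\E_6$ or $\E_7$ over $F$. Normalize the Killing form $\kappa$ so that $[z,[z,y]]=-2\kappa(z,y)z$ for all root elements $z$. Let $K=F(\sqrt a)$ be a quadratic field extension, with conjugation denoted by a bar.

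\begin{lem}\label{lem:root}
Let $\zeta\in\g_K$ be a nonzero element with $\bar\zeta=-\zeta$ whose eigenspaces define a grading $\g_K=\g_{-1}\oplus\g_0\oplus\g_1$. Then $\g$ contains a root element if and only if $\g_1$ contains a root element $x$ with $\kappa(x,\bar x)=1$. Such elements $x$ and $\bar x$ generate a root subalgebra which is defined and split over $F$.
\end{lem}

\begin{proof}
Given $x$, the elements $x,[x,\bar x],\bar x$ form an $\fsl_2$-triple. Its span contains the nonzero nilpotent element $\sqrt a\,(x-\bar x+[x,\bar x])$ of $\g$, which is a root element.

Conversely, if rational root elements exist, they are dense. Choose one, say $z=z_{-1}+z_0+z_1$, with $b=\kappa(z,\zeta)\ne0$. Then $z_{-1}=\bar z_1$ and $\bar b=-b$. Pairing the identity $[z,[z,\zeta]]=-2bz$ with $\zeta$ gives $\kappa(z_1,\bar z_1)=-b^2=b\bar b$. The element $z_1$ is a nonzero limit of multiples of conjugates of $z$, so it is a root element. Take $x=z_1/b$.
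\end{proof}

\begin{thm}\label{thm:E6}
Let $G$ be a group of type $\E_6$ with trivial Tits algebras over an arbitrary field $F$. Then every twisted flag variety of $G$ with a zero-cycle of degree one has a rational point.
\end{thm}

\begin{proof}
We may assume that $\operatorname{char}F=0$ and that $G$ is simply connected. By \ref{n:E7}(a) we may also assume that $G$ is of outer type, with associated quadratic extension $K=F(\sqrt a)$. If $G$ is isotropic, it has a Levi factor $\mathrm{SU}(h)$ or $\Spin(q)$. So by \ref{n:levi} it is enough to prove that $G$ is isotropic. By the list of Tits indices, one of $X_{1,6}$ and $X_2$ has a zero-cycle of degree one.

\emph{The variety $X_{1,6}$.}
Here we follow \cite{GeP}. By \cite[Proposition~2.3]{GaP} we have $2r(G)=0$, and $r(G)$ becomes a symbol over an extension of odd degree. By \cite[Proposition~2]{Ro2} it is a symbol over $F$. By \cite[Theorem~3.3]{GeP} the group $G$ is then obtained by the Tits construction from $K$ and an Albert algebra $J$. Since $g_3(J)=0$, this algebra is reduced. Let $f_3$ and $f_5$ be its Pfister forms, and let $n_K$ be the norm form of $K$.

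By \cite[Theorem~0.2]{GaP} the group $G$ is isotropic if and only if there is a $2$-fold Pfister form $\gamma$ such that $\gamma\otimes f_3\simeq f_5$ and $\gamma\otimes n_K$ is hyperbolic. Write $f_5=f_3\perp\rho$. We claim that this condition is equivalent to the isotropy of $\rho\perp n_K$.

If $\gamma=\langle1\rangle\perp\gamma'$ exists, then the $5$-dimensional subform $\gamma'\perp n_K$ of $\gamma\otimes n_K$ is isotropic, and it is contained in $\rho\perp n_K$. Conversely, if $\rho\perp n_K$ is isotropic, then $\rho$ represents $-b$ for a nonzero norm $b$ from $K$. By \cite[Theorem~X.1.10]{Lam} we can choose $\gamma$ divisible by $\langle1,-b\rangle$. This proves the claim, and the classical Springer theorem finishes this case.

\emph{The variety $X_2$.}
The group $G_K$ is split, by the inner case. By \cite[Proposition~3.6]{G1} and twisting, $G$ embeds into a simply connected group $\widehat G$ of type $\E_7$ with trivial Tits algebra. Root elements of $\g$ are root elements of $\widehat\g$. So the variety $X_1$ of $\widehat G$ has a zero-cycle of degree one, and by Theorem~\ref{thm:E7} it has a rational point.

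The centralizer of $\g$ defines a grading of $\widehat\g_K$ as in Lemma~\ref{lem:root}, in which $\widehat\g_{\pm1}$ are the two $27$-dimensional representations of $G_K$. Let $x\in\widehat\g_1$ be given by the lemma. The stabilizers of the lines $Kx$ and $K\bar x$ in $G_K$ are opposite parabolic subgroups. Their intersection $M$ is defined over $F$. Its derived group has type $\D_5$ and commutes with the split subalgebra $\fsl_2$ generated by $x$ and $\bar x$. The $56$-dimensional representation of $\widehat G$ is defined over $F$, and it contains exactly once the tensor product of the standard representation of $\fsl_2$ and the vector representation of $\D_5$. So the derived group of $M$ is $\Spin(\varphi)$ for a $10$-dimensional form $\varphi$ over $F$. This form is hyperbolic over $K$.

The center of $M$ defines a grading of $\g_K$ as in Lemma~\ref{lem:root}. Here $\g_{\pm1}$ are the half-spin representations, and the root elements in them are the pure spinors. Let $E/F$ be an extension of odd degree. We compute the set of nonzero values of $h(y)=\kappa(y,\bar y)$ on pure spinors $y\in\g_1\otimes_FE$.

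The condition $h(y)\neq0$ means that the Lagrangian subspace of $\varphi_{KE}$ defined by $y$ is transversal to its conjugate. The operator acting on these two subspaces by $\pm\sqrt a$ is then defined over $E$ and makes $\varphi_E$ the trace form of a hermitian form over $KE$. A hermitian form is determined by its trace form. So any two such Lagrangians are conjugate under $\mathrm O(\varphi)(E)$. They belong to the same family, hence they are conjugate under $\mathrm{SO}(\varphi)(E)$.

An element of the even Clifford group multiplies $h$ by its spinor norm. A scalar multiplies $h$ by a norm from $KE$, which is also a spinor norm, because $\varphi$ contains a multiple of $n_K$. Thus the nonzero values of $h$ form one coset $\lambda\Sn(\varphi_E)$ of the group of spinor norms. We can take $\lambda\in F^\times$ independent of $E$, namely the value of $h$ on a general pure spinor over $K$.

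By Lemma~\ref{lem:root} we have $X_2(E)\neq\emptyset$ if and only if $\lambda\in\Sn(\varphi_E)$. This holds for some $E$ of odd degree $n$. Knebusch's norm principle gives $\lambda^n\in\Sn(\varphi)$. Hence $\lambda\in\Sn(\varphi)$ and $X_2(F)\neq\emptyset$.
\end{proof}

\end{document}
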